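# Accelerated Stochastic Frank-Wolfe for Linear Prediction over Arbitrary Convex Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize a smooth convex loss of linear predictions over a compact convex set given by a linear minimization oracle. Frank-Wolfe reaches accuracy $\varepsilon$ with $O(1/\varepsilon)$ oracle calls and as many passes over the data. Known stochastic variants save passes only under conditions on the data or on the geometry of the set. We give a method that works for every set and every data matrix. It keeps the $O(1/\varepsilon)$ oracle calls of Frank-Wolfe, with the same affine-invariant curvature constant. Its remaining work is that of $\tilde O(1/\sqrt\varepsilon)$ passes, plus polylogarithmically many vector operations per oracle call. The method also returns an exact certificate of accuracy. The main tool is a randomized smoothing of the support function that recycles a small pool of Gaussian vectors and remains valid at adaptively chosen points.

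## 1. Introduction

Our problem is

$$\boxed{\ \min_{w\in\mathcal C}\ f(Xw),\qquad f(z)=\frac1n\sum_{i=1}^n f_i(z_i)\ }\tag{OPT}$$

where $X\in\mathbb R^{n\times d}$ has rows $x_i$ and each $f_i:\mathbb R\to\mathbb R$ is convex and $L$-smooth. The compact convex set $\mathcal C$ is known only through an oracle $\mathrm{LMO}(r)\in\arg\min_{s\in\mathcal C}\langle r,s\rangle$. Following Négiar et al. (2020), we measure $\mathcal C$ by the predictions it allows:

$$D_p=\max_{v,w\in\mathcal C}\|X(v-w)\|_p,\qquad M=\frac{LD_2^2}{n},\qquad M_\infty=LD_\infty^2,\qquad \kappa=\frac{D_1}{D_\infty}.$$

These quantities are affine invariant, and $M\le M_\infty$. We count work in *row operations*: an inner product or a linear combination of two stored vectors of $\mathbb R^d$. A pass over the data is $O(n)$ row operations.

Frank-Wolfe (FW) needs $O(M/\varepsilon)$ iterations, each with one LMO call and one pass. Négiar et al. asked for a stochastic variant with the same iteration complexity and much cheaper iterations. Their method uses one sample per iteration, but its leading term is $\kappa M_\infty/\varepsilon$. Since $D_2^2\le D_1D_\infty$, this is at least $nM/\varepsilon$, the total cost of FW. To our knowledge, no method was known to improve on order $n/\varepsilon$ row operations for general $X$ and $\mathcal C$.

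**Table 1.** Costs for arbitrary $X$ and $\mathcal C$. Initialization terms are omitted, as are logarithms in the last entry.

| Method | LMO calls | Row operations |
|---|---|---|
| Frank & Wolfe (1956) | $M/\varepsilon$ | $nM/\varepsilon$ |
| Lan & Zhou (2016), in the metric of $X$ | $M/\varepsilon$ | $nM/\varepsilon$ |
| Négiar et al. (2020) | $\kappa M_\infty/\varepsilon+n\sqrt{\kappa M_\infty/\varepsilon}$ | same as LMO calls |
| This paper | $M/\varepsilon$ | $M/\varepsilon+n\sqrt{M_\infty/\varepsilon}$ |

We contribute the following.

1. **An accelerated stochastic FW method** with the costs in Table 1. It matches the LMO count of FW with no logarithmic loss, and it removes $\kappa$ from both terms of the bound of Négiar et al.
2. **A smoothing lemma for recycled perturbations.** A fresh Gaussian perturbation of the predictions costs a pass. We show that $\tilde O(N)$ stored perturbations, combined with sparse fresh noise, can serve $N^2$ adaptive LMO calls.
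3. **An exact stopping criterion**, which costs one extra LMO call.

### 1.1 Related Work

**Methods in the geometry of the predictions.** Lu & Freund (2021) and Négiar et al. (2020) use one sample per iteration and need order $n/\varepsilon$ iterations in the worst case. Conditional gradient sliding (Lan & Zhou, 2016) evaluates only $O(1/\sqrt\varepsilon)$ gradients. When it is run in the metric of $X$, however, each inner step multiplies by $X^\top X$. Sketching (Pilanci & Wainwright, 2016) replaces $n$ by a squared Gaussian width, which can itself be of order $n$.

**Methods in the geometry of the parameters.** Variance reduction gives $\tilde O(n+\varepsilon^{-3/2})$ component gradients (Hazan & Luo, 2016), $\tilde O(n+\sqrt n/\varepsilon)$ (Beznosikov et al., 2024), and, with more LMO calls, $\tilde O(n+\sqrt{n/\varepsilon})$ (Wei et al., 2021). These bounds depend on the Euclidean norms of the rows and the Euclidean diameter of $\mathcal C$. The resulting constants can exceed $M_\infty$ by an arbitrary factor.

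**Ideas we build on.**

- Perturbing the LMO smooths the support function (Kalai & Vempala, 2005; Abernethy et al., 2014). The closest use is by Dubois-Taine et al. (2022), who reduce the number of parallel rounds of FW with fresh perturbations, at a dimension-dependent price.
- Our outer loop is accelerated dual averaging (Nesterov, 2005; Tseng, 2008). Our inner loop is primal-dual averaging FW (Lan, 2013) with snapshots as in SVRG (Johnson & Zhang, 2013).
- The row sampler follows van den Brand et al. (2020).
- Recycling is inspired by Nisan & Zuckerman (1996) and Dodis & Smith (2005). The frame we use is in the spirit of Kashin (1977) and Cherapanamjeri & Nelson (2022).

### 1.2 Notation

We write $|\cdot|$ for the Euclidean norm and $c$ for absolute constants. The algorithm is given $L,D_2,D_\infty$, or upper bounds on them with $0<D_\infty\le D_2\le\sqrt nD_\infty$. Put $\chi=\sqrt{M_\infty/M}=\sqrt nD_\infty/D_2\in[1,\sqrt n]$.

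We translate so that $0\in\mathcal C$, and rescale so that $D_2=1$ and $f$ is $1$-smooth. Thus $M=1$. We then append zero rows, which $f$ ignores, so that $n\ge2$ is a power of two. This changes $n$ and $\chi$ by constant factors only. The set $K=X\mathcal C$ has diameter at most $1$, and every $z\in K$ satisfies $|z|\le1$ and $|z_i|\le\chi/\sqrt n$.

The method has an integer parameter $N\ge2$. Set $\Lambda=\lceil c_0\log(2nN)\rceil$ for a large absolute constant $c_0$. A quantity is *moderate* if it is at most a fixed polynomial in $n,N,\Lambda$. Taking $c_0$ large makes each moderate quantity below at most $e^{\Lambda/c}$, for any prescribed $c$. Finally,

$$\gamma_t=\frac2{t+1},\qquad a_k=\frac k4,\qquad A_k=\sum_{j\le k}a_j=\frac{k(k+1)}8,\qquad \lambda=2^{14}\Lambda^3n\chi .$$

## 2. Methods

### 2.1 A Primal-Dual View of Projection

If Euclidean projections onto $K$ were cheap, an accelerated method would solve (OPT) in $O(1/\sqrt\varepsilon)$ passes. But such a projection is itself an instance of (OPT). We therefore use a softer map.

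Let $\sigma(\alpha)=\max_{z\in K}\langle-\alpha,z\rangle$. The maximum is attained at $z=X\,\mathrm{LMO}(X^\top\alpha)$. For a random vector $u\in\mathbb R^n$, define

$$\tilde\sigma(\alpha)=\mathbb E_u\,\sigma(\alpha+u),\qquad \Psi(\theta)=\max_y\Big\{-\tfrac12|y|^2-\tilde\sigma(\theta+y)\Big\},$$

and let $y(\theta)$ be the maximizer. When $u=0$, the point $y(\theta)$ is the projection of $-\theta$ onto $K$. We call it the *soft projection* in general.

We will choose $u$ so that $\mathbb E|u|\le1$ and so that $\tilde\sigma$ behaves like a smooth function under noise with independent coordinates. The soft projection can then be computed to mean squared error $O(1/N)$ with $N$ LMO calls and $\tilde O(n\chi+N)$ row operations. Acceleration needs $N$ such projections to reach error $O(1/N^2)$.

### 2.2 The Algorithm

**Sampling rows.** Given $v\in\mathbb R^d$, let $e=Xv$. The routine $\mathrm{Sample}(v)$ returns the sparse vector $\hat e$ with

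$$\hat e_i=\frac{P_i}{\lambda e_i},\qquad P_i\sim\mathrm{Poisson}(\lambda e_i^2)\ \text{ independently},$$

where $\hat e_i=0$ if $e_i=0$. The error $\xi(e)=\hat e-e$ has independent centered coordinates of variance at most $1/\lambda$. In particular $\mathbb E|\xi(e)|^2\le1$. Section 6 shows how to draw $\hat e$ without computing $e$.

**Perturbations.** Set

$$m=\min(n,N),\quad p=\frac1{16\Lambda},\quad \delta^2=\frac p{80},\quad \beta=\frac{16n\Lambda}m,\quad q=\Big\lceil\frac{2\beta}{\delta^2}\Big\rceil,\quad \eta=\frac1{7\Lambda^{3/2}\sqrt n}.$$

Two random objects are drawn once, at the start.

- The *frame* consists of the rows of $\Lambda^4$ matrices $H\,\mathrm{diag}(\zeta_l)$. Here $H$ is the $\pm1$ Walsh-Hadamard matrix and the $\zeta_l\in\{\pm1\}^n$ are uniform and independent.
- Each of $\Lambda$ *pools* consists of $m$ independent standard Gaussian vectors in $\mathbb R^n$.

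We store $X^\top b$ for every vector $b$ in the frame or in a pool.

A *jump* is $J=\delta\tau b/\sqrt n$, where $\tau$ is uniform on $[-1,1]$ and $b$ is a uniform frame vector. A *walk* $B$ is a sum of independent jumps, whose number is uniform on $\{0,\dots,q-1\}$. Let $U_j$ be a uniform element of pool $j$ plus an independent walk. The perturbation is

$$u=\eta\,(U_1+\dots+U_\Lambda),$$

with independent terms. Forming $X^\top u$ takes $O(\Lambda q)$ row operations.

> **Algorithm 1: SoftProject$(h)$**, where $h=X^\top\theta$
>
> Set $v_0=r_0=\tilde v=\tilde r=0$. For $t=1,\dots,N$:
> 1. $\hat e=\mathrm{Sample}(v_{t-1}-\tilde v)$.
> 2. $r_t=(1-\gamma_t)r_{t-1}+\gamma_t(\tilde r+X^\top\hat e)$.
> 3. Draw an independent copy $u_t$ of $u$ and set $s_t=\mathrm{LMO}(h+r_t+X^\top u_t)$.
> 4. $v_t=(1-\gamma_t)v_{t-1}+\gamma_ts_t$.
> 5. If $t$ is a power of two, set $\tilde v=v_t$ and $\tilde r=X^\top Xv_t$.
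>
> Return $v_N$.

> **Algorithm 2: Accelerated Stochastic Frank-Wolfe (one run)**
>
> Draw the frame and the pools. Set $w^0=\bar w^0=0$ and $\theta_0=0$. For $k=1,\dots,N$:
> 1. $\pi^k=X(A_{k-1}\bar w^{k-1}+a_kw^{k-1})/A_k$.
> 2. $\theta_k=\theta_{k-1}+a_k\nabla f(\pi^k)$.
> 3. $w^k=\mathrm{SoftProject}(X^\top\theta_k)$.
> 4. $\bar w^k=(A_{k-1}\bar w^{k-1}+a_kw^k)/A_k$.
>
> Return $\bar w^N$ and the number
> $$\mathrm{gap}=f(X\bar w^N)-\frac1{A_N}\min_{z\in K}\sum_{k=1}^Na_k\big[f(\pi^k)+\langle\nabla f(\pi^k),z-\pi^k\rangle\big].$$

## 3. Analysis

### 3.1 Preliminary Tools

The function $\sigma$ is convex and $1$-Lipschitz, with subgradients in $-K$. Hence $|\partial_i\sigma|\le\chi/\sqrt n$ almost everywhere. The optimality condition $-y(\theta)\in\partial\tilde\sigma(\theta+y(\theta))$ shows that $y(\theta)\in K$.

If $\mathbb E|u|\le1$, then $\tilde\sigma(0)\le1$ and $\tilde\sigma(\theta+y)\ge\sigma(\theta)-|y|-1$. Therefore

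$$\Psi(0)\ge-1,\qquad \Psi(\theta)+\sigma(\theta)\le\tfrac32 .\tag{1}$$

Since $f$ is $1$-smooth and $|\pi^j|\le1$, we also have

$$|\theta_k-A_k\nabla f(0)|\le A_k\le N^2 .\tag{2}$$

### 3.2 Worst-Case Complexity for Smooth and Convex Objectives

We state the result in the original units.

**Theorem 1.** *Let $0<\varepsilon\le M$. For every $X$ and every compact convex $\mathcal C$, repeating Algorithm 2 with the stopping rule of Section 4 returns $w\in\mathcal C$ with $f(Xw)-\min_Kf\le\varepsilon$. In expectation it uses*

$$O\Big(\frac M\varepsilon\Big)\ \text{LMO calls},\qquad O\Big(\sqrt{\frac M\varepsilon}\Big)\ \text{evaluations of }f\text{ and }\nabla f,$$

*and*

$$O\bigg(\Big(n\sqrt{\frac{M_\infty}\varepsilon}+\frac M\varepsilon\Big)\log^8\frac{2nM}{\varepsilon}\bigg)\ \text{row operations}.$$

**Outline of the proof.** Lemma 1 shows that sampling noise of size $\gamma$ raises $\tilde\sigma$ by only $\gamma^2$, whereas Lipschitz continuity gives order $\gamma$. This is the order of the usual FW curvature term, so Algorithm 1 converges at the deterministic rate (Lemma 2). Its iterates then stay close to the snapshot, which makes sampling cheap (Lemma 4). Lemma 3 analyzes the outer loop.

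**Lemma 1.** *With probability at least $0.97$ over the frame and the pools, $\mathbb E|u|\le1$ and*

$$\mathbb E\,\tilde\sigma\big(\alpha+2\gamma_t\xi(e)\big)-\tilde\sigma(\alpha)\le\gamma_t^2$$

*holds simultaneously for all $k,t\in\{1,\dots,N\}$, all $|e|\le1$, and all $\alpha$ with $|\alpha-A_k\nabla f(0)|\le2N^2$.*

The proof occupies Appendices A–C. The bound must be uniform in $\alpha$, because the iterates depend on the pools. For the rest of this section, fix a frame and pools for which it holds.

Consider the $k$-th call of Algorithm 1. Condition on everything before it and write $\theta=\theta_k$. Put $z_t=Xv_t$ and $\hat s_t=Xs_t$. Let $\xi_t$ be the sampling error at step $t$. Then $r_t=X^\top y_t$, where

$$y_t=(1-\gamma_t)y_{t-1}+\gamma_t(z_{t-1}+\xi_t),\qquad y_0=0 .$$

For the analysis only, define

$$\rho_t=(1-\gamma_t)\rho_{t-1}+\gamma_t\langle u_t,\hat s_t\rangle,\quad\rho_0=0,\qquad W_t(\theta')=\langle\theta',z_t\rangle+\tfrac12|z_t|^2+\rho_t .$$

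**Lemma 2.** *For $1\le t\le N$ and every $\theta'$ fixed before the call,*

$$\mathbb EW_t(\theta')\ge\Psi(\theta')+\tfrac12\mathbb E|z_t-y(\theta')|^2,\tag{3}$$

$$\mathbb EW_t(\theta)\le\Psi(\theta)+\frac{12}{t+1}.\tag{4}$$

*In particular, $\mathbb E|z_t-y(\theta)|^2\le24/(t+1)$.*

*Proof.* Let $y'=y(\theta')$. Each step $j$ satisfies $\langle\theta'+y'+u_j,\hat s_j\rangle\ge-\sigma(\theta'+y'+u_j)$. Since $\gamma_1=1$, the point $z_t$ is a convex combination of the $\hat s_j$. Average with the same weights and take expectations:

$$\mathbb E\big[\langle\theta'+y',z_t\rangle+\rho_t\big]\ge-\tilde\sigma(\theta'+y').$$

Adding the expectation of $\frac12|z_t|^2-\langle y',z_t\rangle=\frac12|z_t-y'|^2-\frac12|y'|^2$ gives (3).

For (4), let $V_t=W_t(\theta)+\frac12|y_t|^2+\tilde\sigma(\theta+y_t)$. By the definition of $\Psi$, we have $V_t\ge W_t(\theta)-\Psi(\theta)$. Write $\gamma=\gamma_t$ and $z=z_{t-1}$, and let $\mathbb E_t$ condition on the steps before $t$. Then

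$$\begin{aligned}
\tfrac12|z_t|^2&\le(1-\gamma)\tfrac12|z|^2+\gamma\langle z,\hat s_t\rangle-\tfrac\gamma2|z|^2+\tfrac{\gamma^2}2,\\
\mathbb E_t\tfrac12|y_t|^2&\le(1-\gamma)\tfrac12|y_{t-1}|^2+\tfrac\gamma2|z|^2+\tfrac{\gamma^2}2,\\
\sigma(\theta+y_t+u_t)&\le(1-\gamma)\,\sigma(\theta+y_{t-1}+u_t)-\gamma\langle\theta+z+\xi_t+u_t,\hat s_t\rangle .
\end{aligned}$$

The first line uses $|\hat s_t-z|\le1$. The second uses convexity and $\mathbb E_t|\xi_t|^2\le1$. The third uses $\sigma(\theta+y_t+u_t)=-\langle\theta+y_t+u_t,\hat s_t\rangle$. Add the three lines to the recursions for $\langle\theta,z_t\rangle$ and $\rho_t$. Since $u_t$ is independent of $y_t$,

$$\mathbb E_tV_t\le(1-\gamma)V_{t-1}+\gamma^2-\gamma\,\mathbb E_t\langle\xi_t,\hat s_t\rangle .$$

The last term measures how the oracle reacts to the sampling noise. Put $\bar y=(1-\gamma)y_{t-1}+\gamma z$ and $\alpha=\theta+\bar y$. The vector $-\hat s_t$ is a subgradient of $\sigma$ at $\alpha+\gamma\xi_t+u_t$. With Jensen's inequality, this gives

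$$-\gamma\,\mathbb E_t\langle\xi_t,\hat s_t\rangle\le\mathbb E_t\big[\tilde\sigma(\alpha+2\gamma\xi_t)-\tilde\sigma(\alpha+\gamma\xi_t)\big]\le\mathbb E_t\tilde\sigma(\alpha+2\gamma\xi_t)-\tilde\sigma(\alpha).$$

If $|\bar y|\le N^2$, then (2) and Lemma 1 bound the right side by $\gamma^2$. Otherwise it is at most $2\gamma$, by Lipschitz continuity. The vector $\bar y$ is a convex combination of vectors with second moment at most $2$. So the second case has probability at most $2/N^4\le\gamma/2$.

We conclude that $\mathbb EV_t\le(1-\gamma_t)\mathbb EV_{t-1}+3\gamma_t^2$. Multiplying by $t(t+1)/2$ and summing gives $\mathbb EV_t\le12/(t+1)$. ∎

**Lemma 3.** *The output of Algorithm 2 satisfies $\mathbb E\,\mathrm{gap}\le216/N^2$.*

*Proof.* Write $z^k=Xw^k$ and $\bar z^k=X\bar w^k$. We have $\bar z^k-\pi^k=(a_k/A_k)(z^k-z^{k-1})$ and $a_k^2/A_k\le\frac12$. Smoothness and convexity give

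$$A_kf(\bar z^k)\le A_{k-1}f(\bar z^{k-1})+a_k\big[f(\pi^k)+\langle\nabla f(\pi^k),z^k-\pi^k\rangle\big]+\tfrac14|z^k-z^{k-1}|^2 .$$

Summing over $k$ yields

$$A_N\,\mathrm{gap}\le\sigma(\theta_N)+\sum_{k=1}^N\Big[\langle\theta_k-\theta_{k-1},z^k\rangle+\tfrac14|z^k-z^{k-1}|^2\Big].$$

Let $\Delta=12/(N+1)$. In the $k$-th call, subtract (3) with $\theta'=\theta_{k-1}$ from (4), both at $t=N$:

$$\mathbb E\langle\theta_k-\theta_{k-1},z^k\rangle\le\mathbb E\big[\Psi(\theta_k)-\Psi(\theta_{k-1})\big]+\Delta-\tfrac12\mathbb E|z^k-y(\theta_{k-1})|^2 .$$

Also,

$$\tfrac14|z^k-z^{k-1}|^2\le\tfrac12|z^k-y(\theta_{k-1})|^2+\tfrac12|z^{k-1}-y(\theta_{k-1})|^2.$$

For $k\ge2$, the last term has mean at most $\Delta$ by Lemma 2. For $k=1$ it is at most $\frac12$. Telescoping and using (1),

$$A_N\,\mathbb E\,\mathrm{gap}\le\mathbb E\big[\sigma(\theta_N)+\Psi(\theta_N)\big]-\Psi(0)+2N\Delta+\tfrac12\le27 .$$

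The claim follows from $A_N\ge N^2/8$. ∎

**Lemma 4.** *Algorithm 2 can be implemented so that it agrees with the run analyzed above on an event of probability at least $0.99$. The expectation of its number of row operations, multiplied by the indicator of this event, is $O(\Lambda^8(n\chi N+N^2))$.*

We prove this in Section 6.

## 4. Stopping Criterion

Each linearization in the definition of $\mathrm{gap}$ lies below $f$. So, whatever the random draws,

$$0\le f(X\bar w^N)-\min_Kf\le\mathrm{gap}.$$

Computing $\mathrm{gap}$ takes the single extra call $\mathrm{LMO}(X^\top\theta_N)$.

The stopping rule is as follows. Take $N=\lceil47\sqrt{M/\varepsilon}\,\rceil$. Abort a run if its row operations exceed ten times the bound of Lemma 4. Repeat independent runs until one ends with $\mathrm{gap}\le\varepsilon$.

*Proof of Theorem 1.* The output is correct by the last display. A run can fail in four ways:

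- Lemma 1 fails, with probability at most $0.03$.
- The event of Lemma 4 fails, with probability at most $0.01$.
- The run is aborted, with further probability at most $0.1$, by Markov's inequality.
- The gap exceeds $2160M/N^2$, which is at most $\varepsilon$. This has further probability at most $0.1$, by Lemma 3.

The expected number of runs is therefore at most $4/3$. Each run makes at most $N^2+1$ LMO calls and $O(N)$ evaluations. Finally, $\chi N=O(\sqrt{M_\infty/\varepsilon})$. ∎

## 5. Discussion

**Comparison of rates.** Read as a rate after $t$ row operations, Theorem 1 gives

$$\tilde O\Big(\frac Mt+\frac{M_\infty n^2}{t^2}\Big),\qquad\text{against}\qquad O\Big(\frac{\kappa M_\infty}t+\frac{\kappa M_\infty n^2}{t^2}\Big)$$

for Négiar et al. Our leading term is smaller by a factor of at least $n$, up to logarithms. It equals the error bound of FW after $t$ full-gradient iterations. The average cost per LMO call is $\tilde O(1+n\chi/N)$ row operations, in place of $n$. This is polylogarithmic only when $N\ge n\chi$, but the saving over FW starts at $N\approx\chi$, up to logarithms.

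**An example.** Let $n=d$, and let $K$ be the convex hull of a family of sign vectors containing two opposite ones. Then $\kappa=n$ and $\chi=1$. At accuracy $\varepsilon=M/n$, the earlier bounds in Table 1 give order $n^3$ arithmetic operations, and ours gives $\tilde O(n^{5/2})$. Changing variables to $z=Xw$ does not help the earlier methods, because each oracle call then needs products with $X^\top$ and $X$.

**Optimality of the LMO count.** Take $X=I$, the simplex, and $f_i(z)=Lz^2/2$. A convex combination of $t$ vertices has error at least $\frac M4(\frac1t-\frac1n)$, as in Jaggi (2013). So when $n\ge M/\varepsilon$, order $M/\varepsilon$ calls are necessary for methods that combine oracle answers. We do not prove a lower bound on row operations.

**Nonsmooth losses.** Suppose each $f_i$ is convex and $\ell$-Lipschitz, with a computable proximal map, as for the hinge and absolute losses. Its Moreau envelope with $L=\ell^2/\varepsilon$ is within $\varepsilon/2$ of it. For $\varepsilon\le\ell D_2/\sqrt n$, Theorem 1 then gives $O(\ell^2D_2^2/(n\varepsilon^2))$ LMO calls and

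$$\tilde O\Big(\frac{n\ell D_\infty}\varepsilon+\frac{\ell^2D_2^2}{n\varepsilon^2}\Big)$$

row operations. Applying FW to the same envelopes takes order $n/\varepsilon^2$ row operations.

**Separability.** The proof uses only that $f$ is convex and $(L/n)$-smooth on $\mathbb R^n$. Theorem 1 holds for every such $f$.

## 6. Implementation Details

We work with exact real arithmetic and exact random draws. The scalar work outside row operations and evaluations of $f$ and $\nabla f$ is of the same order as the number of row operations.

**The sampler.** Draw independent standard Gaussians $g_{j,i}$ for $j\le\Lambda^3$ and $i\le n$. For each dyadic interval $I\subseteq\{1,\dots,n\}$ and each $j$, store $\sum_{i\in I}g_{j,i}x_i$. Building these sums from the leaves up takes $O(n\Lambda^3)$ row operations. For $e=Xv$, the number

$$Q_I=\Lambda^{-3}\sum_j\Big\langle\sum_{i\in I}g_{j,i}x_i,\ v\Big\rangle^2$$

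costs $\Lambda^3$ row operations. Call the sketch *accurate at $v$* if every $Q_I$ is within a factor $1\pm1/(2\Lambda)$ of $\sum_{i\in I}e_i^2$. For fixed $v$, the chi-squared tail bound shows that this fails with probability at most $4ne^{-\Lambda/32}$.

Let $Q$ be the value at the root. Release $\mathrm{Poisson}(4\lambda Q)$ particles there. Each particle descends the tree, choosing between the two children in proportion to their values $Q_I$. It reaches leaf $i$ with a probability $\omega_i$ that is computed along the way. It is kept with probability $\min\{1,e_i^2/(4Q\omega_i)\}$.

Suppose the sketch is accurate and $e\ne0$. Then $Q\ge|e|^2/2$ and

$$\omega_i\ge(1-1/\Lambda)^{\log_2n}\,\frac{e_i^2}{|e|^2}\ge\frac{e_i^2}{2|e|^2}.$$

So $4Q\omega_i\ge e_i^2$. By Poisson thinning, the numbers of kept particles are exactly independent $\mathrm{Poisson}(\lambda e_i^2)$ variables. The expected cost is $O(\Lambda^4(1+\lambda|e|^2))$.

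*Proof of Lemma 4.* Couple the implemented run with the ideal run of Section 3, so that they agree until the sketch is first inaccurate. The $N^2$ queries of the ideal run are independent of the sketch. Hence the sketch is accurate at all of them with probability at least $1-4nN^2e^{-\Lambda/32}\ge0.99$.

At step $t\ge2$ of a call, $e=z_{t-1}-z_{t'}$ for a snapshot time $t'\ge t/2$. At step $1$, $e=0$. Lemma 2 gives $\mathbb E|e|^2\le144/t$. The expected costs are therefore as follows.

| Task | Row operations |
|---|---|
| Sampling, over all $N$ calls | $O(N\Lambda^4(N+\lambda\Lambda))$ |
| Forming the $N^2$ perturbations | $O(N^2\Lambda q)=O(N^2n\Lambda^3/m)$ |
| Frame (fast Hadamard transforms) and sketch | $O(n\Lambda^5)$ |
| Pools, snapshots and gradients | $O(nN\Lambda)$ |

Each entry is $O(\Lambda^8(n\chi N+N^2))$. ∎

**Memory.** The method stores $O(n\Lambda^4)$ dense vectors of $\mathbb R^d$. It does not exploit sparsity of $X$.

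## 7. Conclusion and Future Work

For linear prediction over an arbitrary convex set, one can combine the oracle complexity of Frank-Wolfe with the number of passes of an accelerated method, up to logarithms and with $D_\infty$ in the pass count.

The result is theoretical. Its logarithmic factors are large, and we ran no experiments. Norm-dependent methods can be faster on sets with favorable Euclidean geometry, and so can cutting-plane methods at very high accuracy. It remains open whether $M_\infty$ can be replaced by $M$, whether $n/\sqrt\varepsilon$ is optimal, and whether a similar saving is possible for non-convex losses.

## References

- Abernethy, Lee, Sinha, Tewari. Online linear optimization via smoothing. COLT, 2014.
- Beznosikov, Dobre, Gidel. Sarah Frank-Wolfe: methods for constrained optimization with best rates and practical features. ICML, 2024.
- van den Brand, Lee, Nanongkai, Peng, Saranurak, Sidford, Song, Wang. Bipartite matching in nearly-linear time on moderately dense graphs. FOCS, 2020.
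- Cherapanamjeri, Nelson. Uniform approximations for randomized Hadamard transforms with applications. STOC, 2022.
- Dodis, Smith. Entropic security and the encryption of high entropy messages. TCC, 2005.
- Dubois-Taine, Bach, Berthet, Taylor. Fast stochastic composite minimization and an accelerated Frank-Wolfe algorithm under parallelization. NeurIPS, 2022.
- Frank, Wolfe. An algorithm for quadratic programming. Naval Res. Logist. Quart., 1956.
- Hazan, Luo. Variance-reduced and projection-free stochastic optimization. ICML, 2016.
- Jaggi. Revisiting Frank-Wolfe: projection-free sparse convex optimization. ICML, 2013.
- Johnson, Zhang. Accelerating stochastic gradient descent using predictive variance reduction. NeurIPS, 2013.
- Kalai, Vempala. Efficient algorithms for online decision problems. JCSS, 2005.
- Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. Izv. Akad. Nauk SSSR, 1977.
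- Lan. The complexity of large-scale convex programming under a linear optimization oracle. Preprint, 2013.
- Lan, Zhou. Conditional gradient sliding for convex optimization. SIAM J. Optim., 2016.
- Lu, Freund. Generalized stochastic Frank-Wolfe algorithm with stochastic "substitute" gradient for structured convex optimization. Math. Program., 2021.
- Négiar, Dresdner, Tsai, El Ghaoui, Locatello, Freund, Pedregosa. Stochastic Frank-Wolfe for constrained finite-sum minimization. ICML, 2020.
- Nesterov. Smooth minimization of non-smooth functions. Math. Program., 2005.
- Nisan, Zuckerman. Randomness is linear in space. JCSS, 1996.
- Pilanci, Wainwright. Iterative Hessian sketch. JMLR, 2016.
- Szarek. On the best constants in the Khinchin inequality. Studia Math., 1976.
- Talagrand. An isoperimetric theorem on the cube and the Kintchine-Kahane inequalities. Proc. AMS, 1988.
- Tseng. On accelerated proximal gradient methods for convex-concave optimization. Manuscript, 2008.
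- Wei, Gu, Huang. An accelerated variance-reduced conditional gradient sliding algorithm for first-order and zeroth-order optimization. arXiv:2109.08858, 2021.

## Appendix A. The Frame

We use two facts about a vector $\zeta$ of independent random signs.

- $\mathbb E|\langle\zeta,y\rangle|\ge|y|/\sqrt2$ (Szarek, 1976).
- A convex $\ell$-Lipschitz function of $\zeta$ deviates from its mean by more than $t$ with probability at most $c\exp(-t^2/(c\ell^2))$ (Talagrand, 1988).

**Lemma 5.** *With probability at least $0.99$ over the frame, a uniform frame vector $b$ satisfies $\Pr_b\big[\langle b,\omega\rangle^2\ge p|\omega|^2\big]\ge p$ for every $\omega\in\mathbb R^n$.*

*Proof.* Let $F(\omega)=\mathbb E_b|\langle b,\omega\rangle|$. The rows of $H$ are orthogonal, so $\mathbb E_b\langle b,\omega\rangle^2=|\omega|^2$ and $F$ is $1$-Lipschitz. By the Paley-Zygmund inequality, it suffices to prove $F(\omega)\ge1/(2\sqrt\Lambda)$ for all unit $\omega$.

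Let $s$ be a power of two. Consider vectors $x,y$ with disjoint supports of size at most $s$, entries in $[-1,1]\cap\frac1{16n\Lambda}\mathbb Z$, and $\|y\|_\infty\le s^{-1/2}$. There are at most $(33n^2\Lambda)^{2s}$ such pairs.

Condition on the signs $\zeta_{l,i}$ with $i$ in the support of $x$. As a function of the other signs, $F(x+y)$ is convex and $(\Lambda^4s)^{-1/2}$-Lipschitz. Its mean is at least $F(x)$, by Jensen's inequality. Its mean is also at least $|y|/\sqrt2$, by symmetry and the first fact. Thus

$$F(x+y)\ge\max\{F(x),\,|y|/\sqrt2\}-\tfrac1{10}\Lambda^{-3/2},\tag{5}$$

except with probability $ce^{-\Lambda s/(100c)}$. By a union bound, (5) holds for all $s$ and all pairs with probability at least $0.99$.

Given a unit $\omega$, round its entries toward zero to the grid. This moves it by at most $1/(16\Lambda)$. Sort the entries by decreasing magnitude and group them by ranks in $[2^j,2^{j+1})$. There are at most $\Lambda$ groups, so one has norm at least $15/(16\sqrt\Lambda)$. Add the groups one at a time, applying (5) with $s=2^j$. We get

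$$\sqrt\Lambda\,F(\omega)\ge\frac{15}{16\sqrt2}-\frac1{10}-\frac1{16}\ge\frac12 .\qquad∎$$

From now on, fix a frame with this property.

## Appendix B. Smoothing with Recycled Gaussians

Write $\|\cdot\|$ for the $L^2(\mathbb R^n)$ norm. Call a measurable function $G\ge0$ on $\mathbb R^n$ *$\Gamma$-diffuse* if

$$\int G\psi^2\le\frac{\Gamma}{\sqrt n}\,\|\psi\|\,\|\nabla\psi\|\qquad\text{for all real }\psi\in H^1(\mathbb R^n).$$

Such a function has a small average under every smooth density. The property is preserved by translating $G$, by averaging its translates, and by decreasing it pointwise.

The next lemma shows that a short walk from a Gaussian starting point acts almost like a smooth density, with exponentially high probability over the starting point.

**Lemma 6.** *Let $G$ be $\Gamma$-diffuse with $0\le G\le S$. Let $g$ be a standard Gaussian vector and $B$ a walk. Then*

$$\Pr_g\Big[\mathbb E_B\,G(g+B)>\frac{7\Gamma}p+\frac S4\Big]\le e^{-\beta}.$$

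*Proof.* Suppose the event has probability greater than $e^{-\beta}$. Let $\mu_0$ be the density of $g$ conditioned on it, and let $\mu_t$ be the density after $t$ further jumps. Put $\psi_t=\sqrt{\mu_t}$, and let $\mathsf h$ denote differential entropy. The densities are bounded and have finite second moments, so their entropies are finite.

*Step 1: the walk gains little entropy.* The relative entropy of $\mu_0$ with respect to the standard Gaussian is at most $\beta$, and that of $\mu_q$ is nonnegative. Each jump raises the second moment by at most $\delta^2$. Hence

$$\mathsf h(\mu_q)-\mathsf h(\mu_0)\le\beta+\tfrac12q\delta^2\le q\delta^2 .\tag{6}$$

*Step 2: high frequencies force a gain.* Let $\phi$ be the characteristic function of a jump $J$. Relative entropy dominates the squared $L^2$ distance between square roots of densities. Also, the mean minimizes the expected squared distance. With Plancherel's theorem, these facts give

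$$\begin{aligned}
\mathsf h(\mu_{t+1})-\mathsf h(\mu_t)&=\mathbb E_J\,\mathrm{KL}\big(\mu_t(\cdot-J)\,\big\|\,\mu_{t+1}\big)\\
&\ge\mathbb E_J\|\psi_t(\cdot-J)-\psi_{t+1}\|^2\\
&\ge1-\|\mathbb E_J\psi_t(\cdot-J)\|^2=\int(1-\phi^2)\,|\hat\psi_t|^2 .
\end{aligned}$$

Here $\phi(\omega)=\mathbb E_b\,\mathrm{sinc}(\delta\langle b,\omega\rangle/\sqrt n)$, where $\mathrm{sinc}\,x=\sin(x)/x$. We have $\mathrm{sinc}\,x\ge-0.22$ and $1-\mathrm{sinc}\,x\ge\frac17\min(1,x^2)$. So Lemma 5 gives

$$1-\phi(\omega)^2\ge\frac p{10}\min\Big(1,\frac{p\delta^2|\omega|^2}n\Big).$$

Let $\operatorname{avg}$ denote the average over $t=0,\dots,q-1$. By (6),

$$\operatorname{avg}\int\min\Big(1,\frac{p\delta^2|\omega|^2}n\Big)|\hat\psi_t|^2\le\frac{10\delta^2}p=\frac18 .\tag{7}$$

*Step 3: splitting.* Write $\psi_t=\psi_t^{\rm lo}+\psi_t^{\rm hi}$, where $\psi_t^{\rm lo}$ carries the frequencies with $|\omega|^2\le n/(p\delta^2)$. Both parts are real, and $\|\psi_t^{\rm lo}\|\le1$. By (7),

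$$\operatorname{avg}\|\psi_t^{\rm hi}\|^2\le\frac18,\qquad\operatorname{avg}\|\nabla\psi_t^{\rm lo}\|^2\le\frac{10n}{p^2}.$$

Since $G\ge0$ and $\mu_t\le2(\psi_t^{\rm lo})^2+2(\psi_t^{\rm hi})^2$,

$$\operatorname{avg}\int G\mu_t\le\frac{2\sqrt{10}\,\Gamma}p+\frac S4\le\frac{7\Gamma}p+\frac S4 .$$

The left side is the mean of $\mathbb E_BG(g+B)$ conditioned on the event. This contradicts the definition of the event. ∎

The exponential tail lets us take a union bound over a whole ball. Each pool then halves the remaining error. Call the pools *bounded* if all their vectors have norm at most $\sqrt{n\Lambda}$. A coordinatewise Gaussian tail bound shows that they are bounded with probability at least $0.99$.

**Lemma 7.** *Fix a $\Gamma$-diffuse function $G$ and a ball $\mathcal B$, both independent of the pools. Suppose that $\sup G$, the Lipschitz constant of $G$, $1/\Gamma$ and the radius of $\mathcal B$ are moderate. Outside an event of probability $\Lambda e^{-2n\Lambda}$, if the pools are bounded then*

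$$\mathbb E\,G(v+U_1+\dots+U_\Lambda)\le\frac{17\Gamma}p\qquad\text{for all }v\in\mathcal B .$$

*Proof.* Define $G_0=G$ and $G_j(v)=\mathbb E\,G_{j-1}(v+U_j)$. Each $G_j$ is $\Gamma$-diffuse, inherits the Lipschitz bound of $G$, and depends only on the first $j$ pools. Let $S_0=\sup G$ and $S_j=8\Gamma/p+S_{j-1}/2$. Let $\mathcal B_j$ be $\mathcal B$ with its radius increased by $(\Lambda-j)(\sqrt{n\Lambda}+q\delta)$. We show by induction that $G_j\le S_j$ on $\mathcal B_j$.

Condition on the first $j-1$ pools and put $G'=\min(G_{j-1},S_{j-1})$. Take a net of $\mathcal B_j$ fine enough that $G'$ varies by at most $\Gamma/p$ over its mesh. All the parameters are moderate, so $e^{n\Lambda}$ points suffice.

Fix a net point $v$. Call a vector of pool $j$ *bad* if it lies in the event of Lemma 6 for $G'(v+\cdot)$, with $S=S_{j-1}$. The probability that at least $m/4$ vectors are bad is at most

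$$2^me^{-\beta m/4}\le e^{-3n\Lambda}.$$

So, except with probability $e^{-2n\Lambda}$, every net point satisfies

$$\mathbb E\,G'(v+U_j)\le\frac{7\Gamma}p+\frac{S_{j-1}}4+\frac{S_{j-1}}4 .$$

Then $\mathbb E\,G'(v+U_j)\le S_j$ on all of $\mathcal B_j$.

If the pools are bounded and $v\in\mathcal B_j$, then $v+U_j\in\mathcal B_{j-1}$. On that ball $G'=G_{j-1}$, by the induction hypothesis. This completes the induction. Finally, $S_\Lambda\le16\Gamma/p+2^{-\Lambda}S_0\le17\Gamma/p$. ∎

## Appendix C. Proof of Lemma 1

**Size of the perturbation.** A walk satisfies $\mathbb E|B|^2\le q\delta^2\le33n\Lambda$. If the pools are bounded, then $\mathbb E|U_j|\le7\sqrt{n\Lambda}$, and so $\mathbb E|u|\le1$.

**A diffuse function.** Fix $\gamma=\gamma_t$ and $|e|\le1$, and let

$$G_e(v)=\mathbb E\,\sigma\big(\eta v+2\gamma\xi(e)\big)-\sigma(\eta v).$$

By Jensen's inequality $G_e\ge0$. Also $G_e\le2$, and $G_e$ is $2\eta$-Lipschitz. For $\psi\in H^1$, put

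$$\Phi(y)=\int\big[\sigma(\eta(v+y))-\sigma(\eta v)\big]\psi(v)^2\,dv .$$

Then $\partial_i\Phi(y)=\eta\int(\partial_i\sigma)(\eta v)\,\psi(v-y)^2\,dv$. As a function of $y_i$, this derivative is Lipschitz with constant

$$\frac{\eta\chi}{\sqrt n}\,\|\partial_i(\psi^2)\|_{L^1}\le\frac{2\eta\chi}{\sqrt n}\,\|\psi\|\,\|\partial_i\psi\| .$$

The coordinates of $2\gamma\xi(e)/\eta$ are independent and centered, with variance at most $4\gamma^2/(\lambda\eta^2)$. Adding them one at a time, and then applying Cauchy-Schwarz, gives

$$\int G_e\psi^2=\mathbb E\,\Phi\big(2\gamma\xi(e)/\eta\big)\le\frac{4\gamma^2\chi}{\lambda\eta\sqrt n}\,\|\psi\|\sum_i\|\partial_i\psi\|\le\frac{4\gamma^2\chi}{\lambda\eta}\,\|\psi\|\,\|\nabla\psi\| .$$

So $G_e$ is $\Gamma$-diffuse with

$$\Gamma=\frac{4\gamma^2\chi\sqrt n}{\lambda\eta}=\frac{28\gamma^2}{2^{14}\Lambda^{3/2}},\qquad\text{and hence}\qquad\frac{17\Gamma}p\le\frac{\gamma^2}2 .$$

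Moreover,

$$\mathbb E\,\tilde\sigma\big(\alpha+2\gamma\xi(e)\big)-\tilde\sigma(\alpha)=\mathbb E\,G_e(\alpha/\eta+U_1+\dots+U_\Lambda).$$

For fixed $k,t,e$, Lemma 7 therefore bounds this difference by $\gamma^2/2$ on the required ball, outside an event of probability $\Lambda e^{-2n\Lambda}$.

**Uniformity in $e$.** Suppose $0<e_i'\le e_i$. Couple the Poisson counts so that $P_i-P_i'$ is $\mathrm{Poisson}(\lambda(e_i^2-e_i'^2))$. Then

$$\mathbb E|\hat e_i-\hat e_i'|\le e_i'\Big(1-\frac{e_i'}{e_i}\Big)+\frac{e_i^2-e_i'^2}{e_i}\le3(e_i-e_i').$$

The other cases with equal signs are symmetric. If $e_ie_i'\le0$, then $\mathbb E|\hat e_i-\hat e_i'|\le|e_i|+|e_i'|=|e_i-e_i'|$. It follows that

$$|G_e-G_{e'}|\le8\gamma\|e-e'\|_1 .$$

Take a net of the Euclidean unit ball with $\ell_1$ mesh $\gamma/16$ and at most $e^{n\Lambda}$ points. Passing from the net to an arbitrary $e$ costs at most $\gamma^2/2$. A union bound over the net and over $k,t$ fails with probability at most $N^2\Lambda e^{-n\Lambda}\le0.01$. Adding the failure probabilities for the frame and for boundedness of the pools gives $0.03$ in total. ∎
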